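# Robust $T$-optimal discriminating designs for polynomials of arbitrary degrees and arbitrary priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian and standardized maximin $T$-optimal designs for discriminating between polynomial regression models of degrees $m-s$ and $m$. Dette, Melas and Shpilev [*Ann. Statist.* **41** (2013) 1693–1715] found these designs for $s=2$ and symmetric prior information. We characterize them for every $s$ and every prior. All but at most $2s-1$ of the first $2m$ moments of an optimal design are coefficients in the expansion of $\sqrt{D(z)/(z^2-1)}$, where $D$ is a polynomial of degree at most $2s-2$. This leaves at most $3s-3$ unknowns, however large $m$ is, and for large $m$ the set of optimal designs has dimension exactly $3s-4$. For $s=2$ the problem is solved for all priors in explicit parametric form. In this case the lower bound $1/2$ for the efficiency of maximin designs is also raised to the best possible constant $16/27$.

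## 1. Introduction

An experiment that has to decide between two regression models should be planned with this decision in mind. The $T$-optimality criterion of Atkinson and Fedorov (1975) does so by maximizing the lack of fit of one model when the other is true. It depends on the parameters of the true model, even if both models are linear. It is therefore natural to average it with respect to a prior, or to maximize the smallest efficiency over a set of parameters.

For polynomial models, explicit results are mainly available when the degrees differ by two. Dette, Melas and Shpilev (2012) obtained the locally optimal designs when the ratio of the second highest to the highest coefficient is small. Dette, Melas and Shpilev (2013), cited below as DMS, obtained the robust designs under symmetric prior information. In their Theorem 4.1 all canonical moments of the optimal design equal $1/2$, apart from $p_{2m-2}$ and $p_{2m}$. For other priors and larger differences of the degrees, the general methods known to us are numerical; see Braess and Dette (2013), Dette, Melas and Guchenko (2015) and Yue, Vandenberghe and Wong (2019).

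A second line of work concerns the dual problem of uniform approximation; see Dette and Titoff (2009) for the duality. For a one-point prior this is the problem of least deviation from zero with $s$ prescribed leading coefficients. It was studied by Zolotarev, Achieser and Meiman and is governed by the Pell–Abel equation [see Sodin and Yuditskii (1993) or Peherstorfer (2010)]. For $s=2$ and a prior with mean $\mu$ and variance $\sigma^2$, it is Zolotarev's problem with the complex second coefficient $\mu+i\sigma$. Freund (1988) solved the case $\mu=0$, and Detaille and Thiran (1993) described the solutions with $m$ extremal points. A function-theoretic treatment of complex problems of this kind is given by Yuditskii (1999). We claim no novelty for the appearance of elliptic and hyperelliptic curves in these approximation problems. Our subject is the optimal design, for priors whose second moment matrix has any rank.

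The present paper removes both restrictions from Theorem 4.1 of DMS. Section 2 introduces the criteria and the tools. Section 3 contains the main result, a necessary and sufficient condition for optimality which reduces the problem to a size independent of $m$. We show there that the number of remaining parameters is within one of the minimum, that the form of the designs of DMS fails for $s\ge3$ even for independent symmetric priors, and we find all limits of optimal designs as $m\to\infty$. For $s\geq 3$ the remaining parameters are given by algebraic equations, not by a closed formula. Section 4 solves the case $s=2$ in parametric form and proves the sharp efficiency bound. Section 5 gives examples.

## 2. Robust $T$-optimal discriminating designs

Let $\Pi_n$ be the space of real polynomials of degree at most $n$. We consider the models
$$
\eta_1(x,\theta_1)=\sum_{i=0}^n\theta_{1,i}x^i,\qquad \eta_2(x,\theta_2)=\sum_{i=0}^m\theta_{2,i}x^i,\qquad n\ge0,\quad s=m-n\ge2 .
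$$
Because the prior is arbitrary, an affine transformation reduces any compact interval to $[-1,1]$. A design $\xi$ is a probability measure on $[-1,1]$ with finite support, and $c_j=\int x^j\,d\xi$ are its moments. Put $\vartheta=(\theta_{2,n+1},\dots,\theta_{2,m})^T$ and $v(x)=(x^{n+1},\dots,x^m)^T$. The local criterion is
$$
T(\xi,\vartheta)=\min_{q\in\Pi_n}\int(\vartheta^Tv-q)^2\,d\xi=\vartheta^TM(\xi)\vartheta ,
$$
where the symmetric matrix $M(\xi)$ is the Schur complement called $M_{(s)}(\xi)$ in DMS. Its maximal value is
$$
R(\vartheta)=\max_\xi T(\xi,\vartheta)=\min_{q\in\Pi_n}\max_{|x|\le1}|\vartheta^Tv(x)-q(x)|^2 ;
$$
see Dette and Titoff (2009).

For a prior $\pi$ with second moment matrix $L=\int\vartheta\vartheta^Td\pi\ne0$, a Bayesian $T$-optimal design maximizes
$$
\Phi_L(\xi)=\int T(\xi,\vartheta)\,d\pi=\operatorname{tr}LM(\xi).
$$
We call such a design *optimal for $L$*. Every nonzero nonnegative definite matrix $L$ arises from a prior. For a nonempty set $\Theta\subset\mathbb R^s\setminus\{0\}$, a standardized maximin $T$-optimal design maximizes
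$$
V_M(\xi)=\inf_{\vartheta\in\Theta}T(\xi,\vartheta)/R(\vartheta).
$$

If $\xi$ has at least $n+1$ support points, let $v_\xi$ be the vector obtained by subtracting from each entry of $v$ its $L^2(\xi)$-projection on $\Pi_n$. Then $M(\xi)=\int v_\xi v_\xi^Td\xi=\int v_\xi v^Td\xi$. We write
$$
\psi(x)=v_\xi(x)^TL\,v_\xi(x).
$$
Parts (1) and (3) of the following lemma are standard; compare Braess and Dette (2013) and Theorem 3.2 of DMS.

**Lemma 2.1.**

(1) *Optimal designs for $L$ exist. They have at least $n+2$ support points, of which at most $m-1$ lie in $(-1,1)$. A design with at least $n+2$ support points is optimal if and only if $\psi\le\Phi_L(\xi)$ on $[-1,1]$. In this case equality holds on the support.*

(2) *If $L$ is positive definite, the optimal design is unique.*

(3) *Every standardized maximin $T$-optimal design is optimal for some $L\neq0$.*

**Proof.** (1) The criterion is an infimum of affine functions of $(c_1,\dots,c_{2m})$. It is therefore concave and upper semicontinuous on the compact moment space. Its maximum is positive, and it vanishes at designs with at most $n+1$ points. At any other design it is differentiable, with derivative $\psi(x)-\Phi_L(\xi)$ in the direction of the point mass at $x$. Since $\int\psi\,d\xi=\Phi_L(\xi)$, the characterization follows.

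For an optimal design, the polynomial $\Phi_L(\xi)-\psi$ has degree at most $2m$, is nonnegative on $[-1,1]$ and is negative for large $|x|$. It has a zero in each of $(-\infty,-1]$ and $[1,\infty)$, and a multiple zero at each interior support point. Hence there are at most $m-1$ such points.

(2) Let $\xi_1,\xi_2$ be optimal. Their average $\xi$ is optimal too. The matrix $M(\xi)-\frac12\{M(\xi_1)+M(\xi_2)\}$ is nonnegative definite and its product with $L$ has trace zero, so it vanishes. Consequently the entries of $v_\xi$ are also the least squares residuals for $\xi_1$.

With $\rho=d\xi_1/d\xi$, this says that $\rho\Pi_n$ is orthogonal to $v_\xi$ in $L^2(\xi)$. By (1), $\Pi_m$ spans $L^2(\xi)$, so $\rho\Pi_n\subset\Pi_n$ in $L^2(\xi)$. In particular, $\rho$ agrees on the support with a polynomial of some degree $d\le n$. If $d\ge1$, the polynomial $x^{n+1-d}\rho$ of degree $n+1$ agrees with an element of $\Pi_n$ at $n+2$ points, which is impossible. Thus $\rho=1$ and $\xi_1=\xi_2$.

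(3) Since $\sqrt R$ is a norm, the closed convex hull $\mathcal L$ of the matrices $\vartheta\vartheta^T/R(\vartheta)$, $\vartheta\in\Theta$, is compact and does not contain $0$. We have $V_M=\min_{L\in\mathcal L}\Phi_L$. The minimax theorem of Sion (1958) gives $L^*\in\mathcal L$ with $\max\Phi_{L^*}=\max V_M$. A maximin design $\xi$ then satisfies $\Phi_{L^*}(\xi)\ge V_M(\xi)=\max\Phi_{L^*}$. $\square$

We need the following facts on canonical moments; see Dette and Studden (1997), Chapters 1–3. Given $c_1,\dots,c_{j-1}$, let $[c_j^-,c_j^+]$ be the range of $c_j$, and let $p_j=(c_j-c_j^-)/(c_j^+-c_j^-)$. We use the centered canonical moments
$$
a_j=2p_j-1\in[-1,1],\qquad a_0=-1,\quad a_{-1}=0 .
$$
The moment $c_j$ equals $2^{1-j}a_j\prod_{i=1}^{j-1}(1-a_i^2)$ plus a polynomial in $a_1,\dots,a_{j-1}$. The sequence $a_1,a_2,\ldots$ terminates at its first entry equal to $\pm1$, and it then determines a unique design. We allow arbitrary later entries in $[-1,1]$; they have no effect on the design. The arcsine distribution has $a_j=0$ for all $j\geq1$.

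The monic orthogonal polynomials satisfy $Q_{-1}=0$, $Q_0=1$ and $Q_{j+1}=(x-\alpha_j)Q_j-\beta_jQ_{j-1}$, where
$$
\begin{aligned}
\alpha_j&=\tfrac12\{(1-a_{2j})a_{2j+1}-(1+a_{2j})a_{2j-1}\},\\
\beta_j&=\tfrac14(1-a_{2j-2})(1-a_{2j-1}^2)(1+a_{2j}).
\end{aligned}\tag{2.1}
$$
Their squared norms are $h_j=\beta_1\cdots\beta_j$. If $k\geq 1$ is the first index with $\beta_k=0$, the support points $x_i$ are the zeros of $Q_k$, and the weights are $h_{k-1}/\{Q_{k-1}(x_i)Q_k'(x_i)\}$.

By Lemma 2.1(1), an optimal design satisfies $\int(1-x^2)Q^2d\xi=0$ for a monic polynomial $Q$ of degree $m-1$. Hence $c_{2m}=c_{2m}^+$, and its sequence can be written as
$$
(a_1,\dots,a_{2m-1},1).\tag{2.2}
$$
We denote by $\xi_0$ the design $(0,\dots,0,1)$. It is supported at the $m+1$ extremal points of the Chebyshev polynomial $T_m$, and it is the only maximizer of $h_m$.

## 3. Robust $T$-optimal designs for polynomials of arbitrary degrees

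Let $\xi$ have weights $w_1,\dots,w_k$ at the points $x_1,\dots,x_k$. Assume that $n+2\le k\le m+1$ and $C=\Phi_L(\xi)>0$, as is true for every optimal design. Define
$$
\omega(z)=\prod_{i=1}^k(z-x_i),\qquad S(z)=\sum_{i=1}^k\frac{w_i}{z-x_i}=\sum_{j\ge0}\frac{c_j}{z^{j+1}} .
$$
We index the rows and columns of $L$ and $M=M(\xi)$ by $n+1,\dots,m$. The symbol $[\,\cdot\,]_+$ denotes the polynomial part of an expansion at infinity. With $v^*(z)=(z^{-n-2},\dots,z^{-m-1})^T$ and $r=[\omega Mv^*]_+$, put
$$
u(z)=\frac1C\sum_{i>j}(LM)_{ij}z^{i-j-1},\qquad H=\frac{r^TLr}{C},\qquad W=\Big[\frac{(1-z^2)(C-\psi)}{\omega^2}\Big]_+ .
$$
The degree of $u$ is at most $s-2$, and the degrees of $H$ and $W$ are at most $2s-2$.

Next we define a class $\Xi_{m,s}$ of designs which does not depend on the prior. Choose $g\in\{0,\dots,s-1\}$ and a real monic polynomial $D_0$ of degree $2g$, and expand
$$
\sqrt{\frac{D_0(z)}{z^2-1}}=\text{polynomial}+\sum_{j\ge0}\frac{\gamma_j}{z^{j+1}} .
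$$
A design of the form (2.2) belongs to $\Xi_{m,s}$ if, for some such choice with $\gamma_0\ne0$,
$$
c_j=\gamma_j/\gamma_0,\qquad j=1,\dots,2n+1+g.\tag{3.1}
$$
It is determined by the $2g$ coefficients of $D_0$ and by $a_{2n+2+g},\dots,a_{2m-1}$. These are $2s-2+g\le3s-3$ parameters.

**Theorem 3.1.** *Let $n\geq 0$, $s\ge2$, and let $L\ne0$ be nonnegative definite.*

(1) *The design $\xi$ is optimal for $L$ if and only if the rational function*
$$
D(z)=(z^2-1)\Big\{\big(u(z)+S(z)\big)^2-\frac{H(z)}{\omega(z)^2}\Big\}\tag{3.2}
$$
*is a polynomial and $W\ge0$ on $[-1,1]$. The second condition always holds if $k=m+1$.*

(2) *Let $\xi$ be optimal, and put $g=1+\deg u$, with $g=0$ if $u\equiv0$. Then $D$ has degree $2g$ and is nonnegative on $[-1,1]$. The weights are $w_i=\sqrt{H(x_i)}/|\omega'(x_i)|$, and for one branch of the root*
$$
u(z)+S(z)=\sqrt{\frac{D(z)}{z^2-1}}+O(z^{-2n-3-g}),\qquad z\to\infty.\tag{3.3}
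$$

(3) *Every Bayesian $T$-optimal design, for any prior, and every standardized maximin $T$-optimal design, for any set $\Theta$, belongs to $\Xi_{m,s}$.*

**Proof.** After rescaling $L$ we may assume $C=1$. Define the vectors
$$
P(z)=L^{1/2}v_\xi(z),\qquad Y(z)=\sum_{i=1}^k\frac{w_iP(x_i)}{z-x_i},
$$
so that $\psi=P^TP$. Since $P$ is orthogonal to $\Pi_n$ and $\int Pv^Td\xi=L^{1/2}M$, we have
$$
Y(z)=L^{1/2}Mv^*(z)+O(z^{-m-2}).\tag{3.4}
$$
The vector $\omega Y$ is a polynomial and $\deg\omega\le m+1$. Hence $\omega Y=L^{1/2}r$, and
$$
Y^TY=H/\omega^2=O(z^{-2n-4}).\tag{3.5}
$$
From (3.4) and $P=L^{1/2}v+O(z^n)$ we obtain $[P^TY]_+=[v^TLMv^*]_+=u$. The partial fraction decomposition of $P^TY$ is therefore
$$
P^TY=u+\sum_{i=1}^k\frac{w_i\psi(x_i)}{z-x_i}.\tag{3.6}
$$

Put $\Delta=(u+S)^2-Y^TY=D/(z^2-1)$. Its finite poles lie among the $x_i$ and have order at most two. The coefficient of $(z-x_i)^{-2}$ is $w_i^2\{1-\psi(x_i)\}$.

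Suppose that all these coefficients vanish. Then $u+S=P^TY$ by (3.6). Writing $Y=w_iP(x_i)/(z-x_i)+Y_i(z)$, we find near $x_i$ that
$$
\begin{aligned}
P^TY&=\frac{w_i}{z-x_i}+\frac{w_i\psi'(x_i)}2+P(x_i)^TY_i(x_i)+O(z-x_i),\\
Y^TY&=\frac{w_i^2}{(z-x_i)^2}+\frac{2w_iP(x_i)^TY_i(x_i)}{z-x_i}+O(1).
\end{aligned}
$$
So the residue of $\Delta$ at $x_i$ is $w_i^2\psi'(x_i)$.

It follows that $D$ is a polynomial if and only if $\psi=1$ at all support points and $\psi'=0$ at the interior ones. This holds if and only if $\omega^2$ divides $(1-z^2)(1-\psi)$, that is,
$$
(1-z^2)(1-\psi)=W\omega^2 .
$$
The equivalence in (1) now follows from Lemma 2.1(1). If $k=m+1$, then $W$ is the constant $L_{mm}\ge0$.

For (2), let $\xi$ be optimal. At the points of $[-1,1]$ outside the support, the Cauchy–Schwarz inequality gives
$$
\Delta=(P^TY)^2-Y^TY\le(\psi-1)\,Y^TY\le0 .
$$
Hence $D\ge0$ on $[-1,1]$. Comparing the double poles in (3.5) gives the weights. At infinity $u+S$ has the exact order $z^{g-1}$. By (3.5), $D$ therefore has degree $2g$ and a positive leading coefficient, and
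$$
\sqrt\Delta=(u+S)\Big\{1-\frac{Y^TY}{(u+S)^2}\Big\}^{1/2}=u+S+O(z^{-2n-3-g}).
$$

Finally, (3.3) implies (3.1), with $D_0$ the monic multiple of $D$. Together with (2.2) and Lemma 2.1(3), this proves (3). $\square$

**Remark 3.1.** By part (3), both robust designs can be found by maximizing the criterion over at most $3s-3$ parameters. The optimality conditions have a size independent of $m$ as well. For a member of $\Xi_{m,s}$ put $\tilde\Delta=D_0/\{\gamma_0^2(z^2-1)\}$, let $\tilde u$ be the polynomial part of $\gamma_0^{-1}\sqrt{D_0/(z^2-1)}$, and put $\tilde H=\omega^2\{(\tilde u+S)^2-\tilde\Delta\}$. By (3.1), $(z^2-1)\tilde H$ is a polynomial of degree at most $2s$. The design is optimal if and only if $W\geq0$ on $[-1,1]$ and, for some representation (3.1), $u=\tilde u$ and $H=\tilde H$. These are at most $3s$ equations, and they are linear in $L$ under the normalization $C=1$.

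For $L$ of rank one, (3.2) is a form of the Pell–Abel equation. Without the term $H/\omega^2$, it has the form of the known quadratic equation for an equilibrium measure in a polynomial external field; see Deift, Kriecherbauer and McLaughlin (1998).

The next theorem shows that the number of parameters can be lowered by at most one.

**Theorem 3.2.** *Let $2\le s\le2n+2$. The moment vectors $(c_1,\dots,c_{2m})$ of the designs which are optimal for some positive definite $L$ form a semialgebraic set of dimension $3s-4$.*

**Proof.** Identify designs with their moment vectors, and let $\xi_L$ be the optimal design for a positive definite $L$. The map $L\mapsto\xi_L$ is semialgebraic, and it is continuous by uniqueness and compactness. We use the fiber dimension theorem [van den Dries (1998), Chapter 4]. It states that if all nonempty fibers of a semialgebraic map have codimension at most $d$ (at least $d$), then its image has dimension at most $d$ (at least $d$).

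If an optimal design has at most $m$ points, then $h_m=0$, and we may take $a_{2m-1}=\pm1$ in (2.2). This fixes one of the parameters of $\Xi_{m,s}$. These designs therefore form a set of dimension at most $3s-4$.

Now let $\xi$ have $m+1$ support points, including $\pm1$, and put
$$
\mathcal E=\operatorname{span}\{Q_iQ_j:n<i\le j\le m\},\qquad \mathcal F=\operatorname{span}\{1,\ \omega^2/(1-x^2)\}.
$$
The linear map $L\mapsto v_\xi^TLv_\xi$ sends the symmetric matrices onto $\mathcal E$. A positive definite $L$ satisfies $\xi_L=\xi$ if and only if $\psi\in\mathcal F$. Necessity was shown in the previous proof. Conversely, $\psi\in\mathcal F$ means that $\psi=\text{const}-L_{mm}\omega^2/(1-x^2)$, and Lemma 2.1(1) applies. A nonempty fiber over $\xi$ thus has codimension
$$
d(\xi)=\dim(\mathcal E+\mathcal F)-2\le\dim\mathcal E-1,
$$
where the inequality holds because $0\neq\psi\in\mathcal E\cap\mathcal F$.

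For $n+1<i<j<m$, insert the three-term recurrence in $(xQ_i)Q_j=Q_i(xQ_j)$. This expresses $Q_iQ_{j+1}$ through products with indices between $n+1$ and $j$. Hence $\mathcal E$ is spanned by the products of the types $Q_{n+1}Q_j$, $Q_j^2$ and $Q_jQ_{j+1}$, of which there are $3s-3$. So $d(\xi)\le3s-4$, and the upper bound follows.

For the lower bound consider $\xi_0$. Here $Q_j$ is a multiple of $T_j$ for $j\le m$, and $2T_iT_j=T_{i+j}+T_{j-i}$ with $i+j\ge2n+2>s-1\ge j-i$. The space $\mathcal E+\mathcal F$ contains:

- the constant $T_0$;
- $T_l+T_0$ for the $s$ even numbers $l\in[2n+2,2m]$;
- $T_l+T_1$ for the $s-1$ odd numbers $l$ in this range;
- $T_{2n+2+j}+T_j$ for $j=2,\dots,s-1$.

These $3s-2$ polynomials are linearly independent. Since rank is lower semicontinuous, $d(\xi)\ge3s-4$ for all designs of the form (2.2) near $\xi_0$.

It remains to find a design $\xi_L$ near $\xi_0$. Let $\xi_\varepsilon$ maximize $h_m+\varepsilon\sum_{j=n+1}^{m-1}h_j$. Then $\xi_\varepsilon\to\xi_0$ as $\varepsilon\downarrow0$. For small $\varepsilon$, the directional derivatives at $\xi_\varepsilon$ show that $Q_m^2+\varepsilon\sum_{j=n+1}^{m-1} Q_j^2$ is bounded on $[-1,1]$ by its $\xi_\varepsilon$-integral. This polynomial equals $v_{\xi_\varepsilon}^TLv_{\xi_\varepsilon}$ for a positive definite $L$, and so $\xi_\varepsilon=\xi_L$. On a small ball around this $L$, all fibers have codimension at least $3s-4$. $\square$

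If $s=2$ and both prior and design are symmetric, then $L$ and $M$ are diagonal and $u\equiv0$. This explains why almost all canonical moments in Theorem 4.1 of DMS equal $1/2$. For larger $s$ the situation is different.

**Corollary 3.3.** *Let $s\le n+1$ and let $\xi$ be optimal for $L$. Then $p_1=\dots=p_{2n+1}=1/2$ if and only if $u\equiv0$. This never happens if $s\ge3$ and $L$ is diagonal and positive definite.*

**Proof.** The condition on the canonical moments means that $S=(z^2-1)^{-1/2}+O(z^{-2n-3})$. It follows from (3.3) if $u\equiv0$. Conversely, if it holds, then (3.2) gives
$$
u(z)\sqrt{z^2-1}=\text{polynomial}+O(z^{g-2n-2}).
$$
For $j\geq0$, the coefficient of $z^{-j-1}$ on the left is $-\pi^{-1}\int_{-1}^1x^ju(x)\sqrt{1-x^2}\,dx$. It vanishes for $j\le2n-g$. Since $g\le n$, this includes all $j\le\deg u$, and so $u\equiv0$.

Let $L$ be diagonal and positive definite. By uniqueness $\xi$ is symmetric, so $xQ_j=Q_{j+1}+\beta_jQ_{j-1}$ for $j<k$. In $L^2(\xi)$ every power of $x$ is then a nonnegative combination of $Q_0,\dots,Q_{k-1}$, and the coefficient of $Q_{n+1}$ in $x^{n+3}$ is at least $\beta_1>0$. Hence all entries of $M$ are nonnegative and $M_{n+3,n+1}>0$. The coefficient $C^{-1}\sum_jL_{j+2,j+2}M_{j+2,j}$ of $z$ in $u$ is therefore positive. $\square$

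**Corollary 3.4.** *Fix $s$ and let $m\to\infty$, with priors which may depend on $m$. The weak limit points of Bayesian $T$-optimal designs are exactly the probability measures with density*
$$
\frac{q(x)}{\pi\sqrt{1-x^2}},\qquad q\in\Pi_{s-1},\quad q\ge0\text{ on }[-1,1].
$$

**Proof.** Let the optimal designs $\xi_m$ converge weakly along a subsequence. By (3.2) and (3.5), $D_m=[(z^2-1)(u_m+S_m)^2]_+$, and the moments are bounded by one.

Suppose that the polynomials $u_m$ are unbounded. Along a subsequence, $D_m/\|u_m\|^2$ then converges to $(z^2-1)\hat u^2$ with $\hat u\not\equiv0$. This contradicts $D_m\ge0$ on $[-1,1]$. We may thus assume that $u_m\to u$ and $D_m\to D$.

Let $S$ be the Stieltjes transform of the limit measure. Passing to the limit coefficientwise in (3.2) gives $D=(z^2-1)(u+S)^2$ near infinity, and hence on $\mathbb C\setminus[-1,1]$. So the nonreal zeros of $D$ have even multiplicity, and $D\ge0$ on the whole real line. Therefore $D=q^2$ with $q\in\Pi_{s-1}$, and $u+S=q/\sqrt{z^2-1}$ for a suitable sign of $q$. Stieltjes inversion gives the density.

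Conversely, let such a density be given. The design $\xi_0$ has the arcsine moments up to order $2m-1$. Hence $q\,d\xi_0$ is a design, it has at least $n+2$ support points, and $T_m$ is orthogonal to $\Pi_n$ with respect to it. For the one-point prior with $\eta_2=T_m$ we get $\psi=T_m^2$, so the design is optimal by Lemma 2.1(1). It converges to the given measure. $\square$

## 4. Polynomials which differ in the degree by two

Let $s=2$ and $\vartheta=(b,1)^T$, where $b$ has an arbitrary prior with mean $\mu$ and variance $\sigma^2\geq0$. Up to a factor, this covers all $L$ with $L_{mm}>0$. As in DMS, let $\xi_{m,\beta}$ be the design (2.2) with $a_{2m-2}=\beta\in[0,1]$ and $a_j=0$ for all other $1\le j<2m$. If $L_{mm}=0$, the criterion is a multiple of $h_{m-1}$, whose only maximizer is $\xi_{m,1}$.

For a sequence (2.2) we abbreviate $d=a_{2m-3}$, $e=a_{2m-2}$, $f=a_{2m-1}$, and define
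$$
y=2\mu+(1-e)f-\sum_{j=0}^{2m-3}a_ja_{j+1},\qquad K=4\sigma^2+y^2+2(1-e)(1-f^2).\tag{4.1}
$$

**Theorem 4.1.** *A design is Bayesian $T$-optimal for the polynomial models of degrees $m-2$ and $m$ if and only if it has a representation (2.2) with $|a_j|<1$ for $1\le j\le2m-3$, $e>-1$ and $K>0$, such that, with $t=y/K$,*
$$
a_j+t(1-a_j^2)(a_{j-1}+a_{j+1})=0,\qquad j=1,\dots,2m-3,\tag{4.2}
$$
$$
f=\max\{-1,\min\{1,y/2\}\},\tag{4.3}
$$
$$
K\ge2(1+e)\{1-f^2+y(d+f)\},\quad\text{with equality if }e<1.\tag{4.4}
$$
*The design is unique if $\sigma>0$.*

**Proof.** Modulo $\Pi_{m-2}$ we have $x^m+bx^{m-1}=Q_m+(b+\alpha_0+\dots+\alpha_{m-1})Q_{m-1}$. By (2.1), $\mu+\alpha_0+\dots+\alpha_{m-1}=y/2$. Therefore every design satisfies
$$
\Phi_L(\xi)=h_{m-1}\Big(\beta_m+\sigma^2+\frac{y^2}4\Big)\le F(a,f):=\frac2{4^m}(1+e)K\prod_{j=1}^{2m-3}(1-a_j^2),\tag{4.5}
$$
where $a=(a_1,\dots,a_{2m-2})$. Equality holds if $a_{2m}=1$. Wherever $F>0$,
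$$
\begin{aligned}
\frac{\partial\log F}{\partial a_j}&=-\frac{2a_j}{1-a_j^2}-2t(a_{j-1}+a_{j+1}),\qquad 1\le j\le2m-3,\\
\frac{\partial\log F}{\partial e}&=\frac1{1+e}-\frac{2\{1-f^2+y(d+f)\}}K,\\
\frac{\partial K}{\partial f}&=2(1-e)(y-2f),\qquad \frac{\partial^2K}{\partial f^2}=-2(1-e^2).
\end{aligned}
$$
An optimal design maximizes $F$ on $[-1,1]^{2m-1}$, and the maximum is positive. If $e<1$, the first order conditions are (4.2)–(4.4). If $e=1$, then $f$ affects neither the design nor $y$ and $K$. We may then define $f$ by (4.3), and (4.2) and (4.4) follow as before.

Conversely, let $\xi$ satisfy the conditions. Then $f$ maximizes $F(a,\cdot)$, and it is the only maximizer if $e<1$. Suppose that $\Phi_L(\zeta)=\Phi_L(\xi)+\delta$ for a design $\zeta$ and some $\delta>0$.

Let $a(\varepsilon)$ and $f(\varepsilon)$ belong to $(1-\varepsilon)\xi+\varepsilon\zeta$. Because $|a_j|<1$ for $1\le j\le2m-3$, the vector $a$ is locally a smooth function of $c_1,\dots,c_{2m-2}$. Thus $a(\varepsilon)=a+\varepsilon\dot a+O(\varepsilon^2)$, and the last entry of $\dot a$ is nonpositive if $e=1$. By the concavity of $\Phi_L$ and (4.5),
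$$
F(a,f)+\varepsilon\delta\le F(a(\varepsilon),f(\varepsilon))=F(a,f(\varepsilon))+\varepsilon\,\dot a^T\nabla_aF(a,f(\varepsilon))+O(\varepsilon^2).
$$
Since $F(a,f(\varepsilon))\le F(a,f)$, any limit point $f_0$ of $f(\varepsilon)$ as $\varepsilon\downarrow0$ maximizes $F(a,\cdot)$ and satisfies $\dot a^T\nabla_aF(a,f_0)\ge\delta$.

If $e<1$, then $f_0=f$ and the gradient is zero, a contradiction. If $e=1$, the first $2m-3$ entries of the gradient vanish by (4.2). The value (4.3) maximizes $1-f^2+yf$ on $[-1,1]$, so the last entry is nonnegative by (4.4). Then $\dot a^T\nabla_aF(a,f_0)\le0$, again a contradiction. Uniqueness follows from Lemma 2.1(2). $\square$

The conditions can be solved in terms of the two numbers $a_1$ and $t$. For $t\ne0$, start from $a_0=-1$ and compute
$$
a_{j+1}=-a_{j-1}-\frac{a_j}{t(1-a_j^2)},\qquad j=1,\dots,2m-3.\tag{4.6}
$$
Call $(a_1,t)$ *admissible* if $|a_j|<1$ for $1\le j\le2m-3$, if $-1<e\le1$, and if, in the case $e<1$, the equation
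$$
t(1+e)(1+2df+f^2)=f\tag{4.7}
$$
has a root $f\in[-1,1]$. This root is unique, because the product of the two roots is one. Let $\xi(a_1,t)$ be the resulting design (2.2).

**Corollary 4.2.** *The following list contains exactly the pairs of a prior and a Bayesian $T$-optimal design for it.*

(1) *A prior with $\mu=0$, and the design $\xi_{m,\beta}$ with $\beta=\min\{1,\sigma^2\}$.*

(2) *A design $\xi(a_1,t)$ with $(a_1,t)$ admissible, and a prior with*
$$
\mu=\frac12\Big\{y-(1-e)f+\sum_{j=0}^{2m-3}a_ja_{j+1}\Big\},\qquad \sigma^2=\frac14\Big\{\frac yt-y^2-2(1-e)(1-f^2)\Big\}.\tag{4.8}
$$
*Here $y$ is any number with $y/t>0$ which makes $\sigma^2\geq0$ and satisfies the condition in the table.*

| Case | Condition on $y$ | Support |
|---|---|---|
| $e<1$, $-1<f<1$ | $y=2f$ | $m+1$ points, both end points |
| $e<1$, $f=\pm1$ | $yf\ge2$ | $m$ points, one end point |
| $e=1$ | $y/t\ge4\{1-f^2+y(d+f)\}$, with $f$ from (4.3) | $m$ points, both end points |

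*For any set $\mathcal B$ of values of $b$, every standardized maximin $T$-optimal design is one of the designs $\xi_{m,\beta}$ or $\xi(a_1,t)$.*

**Proof.** If $t=0$, then $y=f=0$ and $a_1=\dots=a_{2m-3}=0$. Now (4.1) reduces to $\mu=0$ and (4.4) to $e=\min\{1,\sigma^2\}$.

If $t\ne0$, then (4.2) is (4.6), and (4.1) with $K=y/t$ is (4.8). For $e<1$, the first two rows of the table restate (4.3). In both rows
$$
1-f^2+y(d+f)=\frac y{2f}(1+2df+f^2),
$$
so equality in (4.4) is equivalent to (4.7). For $e=1$, the third row restates (4.3) and (4.4). The last assertion follows from Lemma 2.1(3). $\square$

Part (1) contains Theorem 4.1(1) of DMS. For $m\ge3$, the values $a_1=a_2=0$ force $t=0$ in (4.2), so no design $\xi_{m,\beta}$ is optimal when $\mu\ne0$. The example $\mathcal B=\{b\}$ with $b\neq0$ shows that Theorem 4.1(2) of DMS has to be read as a statement on symmetric sets $\mathcal B$.

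**Remark 4.1.** The recursion (4.6) is the integrable map of McMillan (1971). A nonautonomous version occurs for orthogonal polynomials on the circle in Periwal and Shevitz (1990). In terms of Jacobi's elliptic functions its solution is
$$
a_j=-\epsilon^j\,\frac{\operatorname{sn}(\delta,\kappa)}{\operatorname{sn}((j+1)\delta,\kappa)} ,
$$
where $\epsilon=\pm1$ and the complex numbers $\delta,\kappa$ are chosen such that $2\epsilon\operatorname{cn}\delta\operatorname{dn}\delta=-1/t$ and $\kappa^2\operatorname{sn}^4\delta=1-a_1/t$. For $a_1=t=\pm1/2$ the quotient is read as $1/(j+1)$. This follows from the duplication formula and the identity
$$
\frac1{\operatorname{sn}(w+\delta)}+\frac1{\operatorname{sn}(w-\delta)}=\frac{2\operatorname{sn}w\operatorname{cn}\delta\operatorname{dn}\delta}{\operatorname{sn}^2w-\operatorname{sn}^2\delta}.
$$

Write $T(\xi,b)$ and $R(b)$ for the values at $\vartheta=(b,1)^T$, and let $\operatorname{eff}_T(\xi,b)=T(\xi,b)/R(b)$. Theorem 3.3 of DMS gives the lower bound $1/2$ for the efficiency of a maximin design when $s=2$. We now determine the best bound which holds for all $m$.

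**Theorem 4.3.** *For all $m\ge2$ and $b\in\mathbb R$,*
$$
\operatorname{eff}_T(\xi_{m,1/3},b)\ge\frac{16}{27}.
$$
*Hence every standardized maximin $T$-optimal design has efficiency at least $16/27$ on $\mathcal B$. If $\mathcal B$ contains $\pm1/\sqrt3$, then $\max_\xi V_M(\xi)\le\frac{16}{27}(1-2\cdot3^{1-m})^{-2}$.*

**Proof.** Let $E(b)$ be the uniform distance of $T_m+2bT_{m-1}$ from $\Pi_{m-2}$, so that $R(b)=4^{1-m}E(b)^2$. By symmetry and continuity it suffices to consider $b>0$. Define $\rho\in(0,1)$ by $2b=1/\rho-\rho$. We first show that
$$
\frac1\rho-(1+\rho)\rho^{2m-3}\le E(b)\le\frac1\rho.\tag{4.9}
$$
We use the classical comparison function behind Bernstein's asymptotic formula for Zolotarev's problem; see Achieser (1956) or Peherstorfer (2010). With $x=\cos\theta$ and $w=\exp(i\theta)$, put
$$
\varphi(x)=\frac1\rho\operatorname{Re}\Big\{w^{m-1}\frac{1+\rho w}{1+\rho/w}\Big\}=T_m(x)+2b\sum_{j\ge0}(-\rho)^jT_{|m-1-j|}(x).
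$$
The expression in braces has modulus one, and its argument goes from $0$ to $(m-1)\pi$ as $\theta$ goes from $0$ to $\pi$. Thus $|\varphi|\le1/\rho$, and $\varphi$ takes the values $\pm1/\rho$ alternately at $m$ points.

Modulo $\Pi_{m-2}$ we have $\varphi=T_m+2bT_{m-1}+\tau$, where $\tau$ collects the terms with $j\ge2m-2$. Since $|\tau|\le(1+\rho)\rho^{2m-3}$, the theorem of de la Vallée Poussin gives the lower bound in (4.9).

For the upper bound, note that the generating function of the Chebyshev polynomials gives, modulo $\Pi_{m-2}$,
$$
\tau(x)=\frac{A}{1+2\rho x+\rho^2},\qquad A=b(1-\rho^2)(-\rho)^{m-1}.
$$
Suppose that $E=E(b)>1/\rho$. Let $Z$ be the error of the best approximation of $T_m+2bT_{m-1}$. It takes the values $\pm E$ alternately at points $x_1>\dots>x_m$.

Let $\lambda$ be the divided difference at these points, scaled to have norm one on $C[-1,1]$. It vanishes on $\Pi_{m-2}$, and $\lambda(T_{m-1})>0$ and $\lambda(Z)=Z(x_1)$. If $Z(x_1)=-E$, then $\lambda(T_m)<-E<-1$, which is impossible. So $Z(x_1)=E$.

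The polynomial $N=(1+2\rho x+\rho^2)(Z-\varphi)$ has degree at most $m-1$ and the sign $(-1)^{i-1}$ at $x_i$. All its zeros therefore lie in $(x_m,x_1)$, and its sign on $(-\infty,-1]$ is $(-1)^{m-1}$. But at $x=-(1+\rho^2)/(2\rho)<-1$ it equals $-A$, which has the sign $(-1)^m$. This contradiction proves (4.9).

By (4.5), $T(\xi_{m,1/3},b)=4^{1-m}\cdot\frac89(1+3b^2)$. Hence
$$
\operatorname{eff}_T(\xi_{m,1/3},b)\ge\frac89\rho^2(1+3b^2)=\frac{16}{27}+\frac23\Big(\rho^2-\frac13\Big)^2 .
$$

For the last assertion, take the prior with equal masses at $\pm1/\sqrt3$. By Corollary 4.2(1), $\xi_{m,1/3}$ is optimal for it, with criterion value $4^{1-m}\cdot16/9$. Every design thus satisfies $V_M(\xi)\le\frac{16}9E(1/\sqrt3)^{-2}$. Here $\rho=1/\sqrt3$, and (4.9) gives $E(1/\sqrt3)\ge\sqrt3\,(1-2\cdot3^{1-m})$. $\square$

## 5. Some illustrative examples

### 5.1. Constant and quadratic regression

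Let $m=2$, $a_1=1/4$ and $t=3/10$. Equations (4.6)–(4.8) give $e=1/9$, $f=1/2$, $\mu=1/6$ and $\sigma^2=1/4$. For every prior with this mean and variance, the Bayesian $T$-optimal design is
$$
\begin{pmatrix}-1&-1/6&1\\ 1/8&3/7&25/56\end{pmatrix}.
$$
Lemma 2.1(1) confirms this directly, because
$$
\psi(x)=\Big(x^2+\frac x6-\frac58\Big)^2+\frac14\Big(x-\frac14\Big)^2=\frac{125}{288}-(1-x^2)\Big(x+\frac16\Big)^2 .
$$

### 5.2. Linear and cubic regression

Let $m=3$, $a_1=1/4$ and $t=16/63$. The recursion gives $a_2=-1/20$, $a_3=-1/19$ and $a_4=33/128$. Then $f\approx0.346$, $\mu\approx0.081$ and $\sigma^2\approx0.235$. The optimal design is approximately
$$
\begin{pmatrix}-1&-0.504&0.423&1\\ 0.109&0.190&0.427&0.274\end{pmatrix}.
$$
For a centered prior with the same variance, the optimal design has masses $0.191$ at $\pm1$ and $0.309$ at $\pm0.437$. A prior mean of one sixth of a standard deviation thus changes the ratio of the weights at the two end points from $1$ to about $2.5$.
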